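\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage{hyperref}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Pic}{\on{Pic}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\title{A short proof of the alignment criterion for N\'eron models of jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holmes proved that if the jacobian of a generically smooth semistable curve over a regular base has a N\'eron model then the curve is aligned, and that the converse holds when the curve is regular. We give a short proof of both statements, based on one computation: that of the residue fields in the closure of the unit section of the Picard space. The argument works over any normal locally noetherian base.
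\end{abstract}

\tableofcontents

\section{Introduction}

Over a Dedekind scheme, the jacobian of a generically smooth semistable curve always has a N\'eron model. When the curve is regular, Raynaud \cite{Ray70} obtains this model by dividing the degree-zero part of the relative Picard space by the closure of its unit section. Holmes \cite{Hol19} discovered that over bases of higher dimension a N\'eron model often fails to exist, and he identified the obstruction. The purpose of this paper is to give a short proof of his theorem. We work with his definition:

\begin{definition}
Let $U$ be a schematically dense open subscheme of a scheme $S$, and let $A$ be an abelian scheme over $U$. A \emph{N\'eron model} of $A$ over $S$ is a smooth separated algebraic space $N/S$, with an identification $N_U=A$, such that the restriction map
\[
\on{Hom}_S(T,N)\longrightarrow \on{Hom}_U(T_U,A)
\]
is bijective for every algebraic space $T$ smooth over $S$.
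\end{definition}

Each node of a semistable curve has a local equation $xy=a$, with $a$ a function on the base. The curve is \emph{aligned} if, for every circuit in the dual graph of a geometric fibre, the ideals $(a)$ met along the circuit have a common power (Definition~\ref{def:aligned}).

\begin{theorem}[Theorem~\ref{thm:closure}, Theorem~\ref{thm:neron}]\label{thm:main}
Let $S$ be a normal locally noetherian scheme, and let $C/S$ be a semistable curve, smooth over a dense open $U\subseteq S$. Let $J$ be the jacobian of $C_U/U$.
\begin{enumerate}
\item If $J$ has a N\'eron model over $S$, then $C/S$ is aligned.
\item If $C/S$ is aligned and $C$ is regular, then $J$ has a N\'eron model over $S$.
\end{enumerate}
\end{theorem}

The case where $S$ is regular is \cite[Theorem 1.2]{Hol19}. Only part (1) gains from the weaker hypothesis, since the regularity of $C$ forces that of $S$.

\subsection{Idea of the proof: the dimension of the closure of the unit section}

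Let $P$ be the total-degree-zero part of $\Pic_{C/S}$, and let $E\subseteq P$ be the closure of the unit section. To form Raynaud's quotient $P/E$ one needs $E$ to be flat over $S$. Holmes decides when this happens by constructing, or ruling out, sections of $E\to S$. This requires a good understanding of vertical Cartier divisors on $C$.

We ask only whether the fibres of $E\to S$ have dimension zero. That is enough in both directions. If they do, then the birational morphism $E\to S$ is \'etale by Zariski's main theorem. If a N\'eron model $N$ exists, then $E$ lies in the kernel of $P\to N$, and a look at torsion points shows that this kernel has zero-dimensional fibres.

The dimension of a fibre can be read off from its residue fields, and these can be computed over discrete valuation rings. Each of them turns out to be generated by the residues of certain monomials $\prod a_e^{\pm n_e}$, one for every circuit of the dual graph (Proposition~\ref{prop:residue}). For an aligned curve these residues are algebraic. For a non-aligned curve, a suitable valuation makes one of them transcendental.

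\subsection{Relation to earlier work}

\noindent\textbf{Other proofs}

\noindent The proof in \cite[\S\S4--6]{Hol19} uses a classification of vertical Cartier divisors on $R[[x,y]]/(xy-a)$ by means of Newton polygons, specialisation maps between dual graphs, a construction of Cartier divisors on $C$, two decomposition results for functions on graphs, and an open-immersion theorem from SGA~7. None of these is needed here. Akeyr \cite{Ake} adapts Holmes's method to higher relative dimension. Orecchia \cite{Ore} and Poiret \cite{Poi22} obtain criteria for curves that are not regular, using Holmes's results as input. Holmes, Molcho, Orecchia and Poiret \cite{HMOP} derive a criterion from the logarithmic Picard group of Molcho and Wise \cite{MW}; their base is log regular, which restricts the shape of $S\setminus U$.

\medskip
\noindent\textbf{Ideas taken from elsewhere}

\noindent From \cite{Hol19} we keep the use of $E$, the idea of probing it with traits, and the test divisor supported on one component. The proof of Theorem~\ref{thm:neron}(2) is Raynaud's construction as carried out there. Lemma~\ref{lem:cartier} is classical (see \cite{Ray91}), Lemma~\ref{lem:valuation} rests on a geometric form of the `$u$, $u^{-1}$ lemma' \cite[Theorem 67]{Kap}, and Lemma~\ref{lem:torsion} is a standard torsion argument (compare \cite[7.4/3]{BLR}). We include proofs of all of these.

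It is also known that a limit of trivial line bundles depends on the smoothing through its gluing data at the nodes. This underlies the work of Main\`o \cite{Mai} and Esteves and Medeiros \cite{EM}, which Biesel and Holmes \cite{BH} relate to N\'eron models. Monomials attached to circuits appear in Holmes's resolution of the Abel--Jacobi map \cite{Hol21}. Proposition~\ref{prop:residue} is a computation of the same kind. What we believe to be new is its use to determine whether the fibres of $E$ have dimension zero, and the deduction of both halves of Theorem~\ref{thm:main} from this alone.

\section{Definitions and standard facts}

Throughout, $S$, $U$, $C$ and $J$ are as in Theorem~\ref{thm:main}. By a \emph{semistable curve} we mean a proper flat morphism whose geometric fibres are connected curves with at worst ordinary double points.

\subsection{Nodes, labels and alignment}\label{sec:nodes}

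Given a geometric point $s$ of $S$, we write $R$ for the strict henselisation of $S$ at $s$. This is a normal noetherian local domain; let $\fr m$ be its maximal ideal, $k$ its residue field and $K$ its fraction field. The point $\Spec K$ lies over $U$.

Put $X=C_k$, with normalisation $\tilde X$. The dual graph $\Gamma$ has a vertex $v$ for each irreducible component $X_v$ of $X$, and an edge $e$ for each node. Since $k$ is separably closed, extending $k$ does not change $\Gamma$. We fix an orientation of each edge. For an edge $e$ from $v$ to $w$, we write $e^-$ and $e^+$ for the two points of $\tilde X(k)$ over $e$, lying on the components $v$ and $w$ respectively. A \emph{circuit} is a closed path of positive length without repeated edges or vertices. Once a direction of travel is chosen, a circuit $\gamma$ gives a class $\sum_e\gamma_e e\in H_1(\Gamma,\bb Z)$ with $\gamma_e\in\{0,\pm1\}$, and such classes generate $H_1(\Gamma,\bb Z)$.

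By the local structure of nodal families \cite[Tag 0CBY]{Stacks}, for each node $e$ there are an element $a_e\in\fr m$ and an $R$-isomorphism of henselisations
\begin{equation}\label{eq:node}
\ca O_{C_R,e}^{\,h}\;\cong\;\bigl(R[x,y]/(xy-a_e)\bigr)_{(\fr m,x,y)}^{h}.
\end{equation}
We fix these once and for all, in such a way that $x$ is a local parameter of $\tilde X$ at $e^-$ and $y$ is one at $e^+$. As $C_K$ is smooth, $a_e\neq0$. The ideal $(a_e)$ does not depend on the choices, because the quotient of \eqref{eq:node} by the first Fitting ideal of $\Omega^1_{C_R/R}$ is $R/(a_e)$. It is called the \emph{label} of $e$.

\begin{definition}[{\cite[\S2]{Hol19}}]\label{def:aligned}
Call $a,b\in\fr m\setminus\{0\}$ \emph{commensurable} if $(a)^i=(b)^j$ for some integers $i,j>0$. The curve $C/S$ is \emph{aligned at $s$} if $a_e$ and $a_{e'}$ are commensurable whenever $e$ and $e'$ lie on a common circuit of $\Gamma$. It is \emph{aligned} if this holds at every geometric point.
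\end{definition}

\subsection{The Picard space and the closure of its unit section}\label{sec:pic}

We use three standard facts about Picard functors of semistable curves.
\begin{itemize}
\item[(P1)] $\Pic_{C/S}$ is a smooth algebraic space over $S$. The line bundles of degree zero on every component of every geometric fibre form an open subgroup $P^0$, which is a separated semiabelian $S$-scheme \cite[9.4/1, 9.2/13]{BLR}.
\item[(P2)] If $T$ is an $S$-scheme and $C_T\to T$ has a section, then $\Pic_{C/S}(T)=\Pic(C_T)/\Pic(T)$ \cite[8.1/4]{BLR}.
\item[(P3)] The toric part of $P^0_k$ is given by a closed immersion
\[
\iota\colon \on{Hom}\bigl(H_1(\Gamma,\bb Z),\bb G_{m,k}\bigr)\longrightarrow P^0_k
\]
with the following description \cite[9.2/8]{BLR}. Let $k'/k$ be a field extension, and let $\lambda_e\in k'^\times$ for each edge $e$. Then $\iota$ sends the point $\gamma\mapsto\prod_e\lambda_e^{\gamma_e}$ to the line bundle obtained from the trivial bundle on $\tilde X_{k'}$ by gluing $1$ at $e^-$ to $\lambda_e$ at $e^+$, for each $e$.
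\end{itemize}

Let $P\subseteq\Pic_{C/S}$ be the open and closed subgroup of line bundles of total degree zero, so that $P_U=P^0_U=J$. Let $E\subseteq P$ be the schematic closure of the unit section $U\to P_U$. Since $J$ is separated, $E_U=U$. The immersion $U\to P$ is quasi-compact, so the formation of $E$ commutes with flat base change, and in particular with $\Spec R\to S$.

Near the closed fibre, $P_R$ is a scheme. Indeed, by Hensel's lemma $C_R$ has a section through the smooth locus of each $X_v$. Hence every multidegree on $X$ is that of a line bundle on $C_R$, and the translates of $P^0_R$ by elements of $P(R)$ cover $P_k$. Consequently every point $p\in E_k$ has an affine open neighbourhood $\Spec B$ in $E_R$. As $E_R$ is the schematic closure of $U_R$, the ring $B$ is a finitely generated $R$-algebra with
\begin{equation}\label{eq:birational}
R\subseteq B\subseteq K.
\end{equation}

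\section{Residue fields in the closure of the unit section}

In this section we fix a geometric point $s$ with $R\neq K$, and compute the residue fields of the points of $E_k$.

\subsection{Test rings}

A \emph{test ring} is a discrete valuation ring $V\subseteq K$ that dominates $R$. We write $\nu$ for its valuation, $\varpi$ for a uniformiser, $k'$ for its residue field, and $\bar f\in k'$ for the residue of $f\in V$. Test rings are plentiful: a noetherian local domain that is not a field is dominated by a discrete valuation ring with the same fraction field \cite[Tag 00PH]{Stacks}.

The scheme $C_V$ is integral and normal, since it is flat over $V$ with smooth connected generic fibre and reduced special fibre \cite[4.1.18]{Liu}. We again write $X_v$ for the components of its special fibre $X_{k'}$, and call a divisor $\Delta=\sum_v m_vX_v$ \emph{vertical}. If $\Delta$ is Cartier, then the line bundle $\ca O(-\Delta)$ defines a morphism $\Spec V\to P_R$. We write $p(V,\Delta)\in P_k$ for the image of the closed point.

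\begin{lemma}\label{lem:limits}
The points of $E_k$ are exactly the points $p(V,\Delta)$, with $V$ a test ring and $\Delta$ a vertical Cartier divisor on $C_V$.
\end{lemma}
\begin{proof}
The bundle $\ca O(-\Delta)$ is trivial on $C_K$, so $p(V,\Delta)\in E_k$. Conversely, let $p\in E_k$. By \eqref{eq:birational}, the local ring of $E_R$ at $p$ is dominated by a test ring $V$. The resulting morphism $\Spec V\to P_R$ sends the closed point to $p$ and is zero on $\Spec K$. By (P2) it comes from a line bundle on $C_V$ that is trivial on $C_K$. A trivialisation on $C_K$ is a rational section whose divisor $-\Delta$ is vertical, and then $p=p(V,\Delta)$.
\end{proof}

For a vertical divisor $\Delta=\sum m_vX_v$ and an edge $e$ from $v$ to $w$, put
\[
n_e=\frac{m_w-m_v}{\nu(a_e)}.
\]

\begin{lemma}\label{lem:cartier}
The divisor $\Delta$ is Cartier if and only if every $n_e$ is an integer. In that case $\varpi^{m_v}x^{n_e}$ is an equation for $\Delta$ in $\ca O^{\,h}_{C_V,e}$, for every edge $e$ starting at $v$.
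\end{lemma}
\begin{proof}
At a point of $X_v$ that is not a node, $\Delta$ has equation $\varpi^{m_v}$. At a node $e$ from $v$ to $w$ we may work in the normal domain $A=\ca O^{\,h}_{C_V,e}$, which is given by \eqref{eq:node} with $V$ in place of $R$. The two branches of the special fibre are the primes $\fr p=(\varpi,y)$, on $X_v$, and $\fr q=(\varpi,x)$, on $X_w$. We have
\[
\on{div}\varpi=\fr p+\fr q,\qquad \on{div}x=\nu(a_e)\,\fr q,\qquad\text{and so}\qquad
\Delta=m_v\on{div}\varpi+n_e\on{div}x .
\]
This gives the stated equation if $n_e\in\bb Z$. Conversely, if $\Delta$ is Cartier then $|m_w-m_v|\,\fr q=\on{div}f$ for some $f\in A$, and $f^{\nu(a_e)}$ is a unit times $x^{|m_w-m_v|}$. Since $x$ is a uniformiser of the discrete valuation ring $A/\fr p$, it follows that $\nu(a_e)$ divides $m_w-m_v$.
\end{proof}

\subsection{The main computation}

\begin{proposition}\label{prop:residue}
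Let $V$ be a test ring and $\Delta$ a vertical Cartier divisor on $C_V$. For each circuit $\gamma$, the element
\[
t_\gamma=\prod_e a_e^{\gamma_en_e}\in K^\times
\]
is a unit of $V$. The residue field of $p(V,\Delta)$ is the subfield of $k'$ generated over $k$ by the residues $\bar t_\gamma$.
\end{proposition}
\begin{proof}
For an edge $e$ from $v$ to $w$, the element $u_e=\varpi^{m_v-m_w}a_e^{n_e}$ is a unit of $V$. The powers of $\varpi$ cancel around a circuit, so $t_\gamma=\prod_eu_e^{\gamma_e}$ is a unit too.

Let $L$ be the restriction of $\ca O(-\Delta)$ to $X_{k'}$, and $\tilde L$ its pullback to $\tilde X_{k'}$. The function $\varpi^{m_v}$ generates $\ca O(-\Delta)$ along $X_v$ away from the nodes. Taken together, these generators give a rational section $\tau$ of $\tilde L$ with no zeros or poles outside the points $e^\pm$. At a node $e$ from $v$ to $w$, Lemma~\ref{lem:cartier} provides the generator
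\[
g=\varpi^{m_v}x^{n_e}=u_e\,\varpi^{m_w}y^{-n_e}
\]
of $\ca O(-\Delta)$. Its pullback is $x^{n_e}\tau$ near $e^-$, and $\bar u_ey^{-n_e}\tau$ near $e^+$. Thus $\tau$ identifies $\tilde L$ with $\ca O(D)$, where $D=\sum_en_e(e^+-e^-)$, and $L$ is obtained from $\ca O(D)$ by gluing
\[
x^{n_e}\ \text{ at } e^-\qquad\text{to}\qquad \bar u_e\,y^{-n_e}\ \text{ at } e^+
\]
for each $e$.

Let $M$ be the line bundle obtained in the same way with every $\bar u_e$ replaced by $1$. The divisor $D$ and the parameters $x$, $y$ are defined over $k$, so $[M]\in P(k)$. By (P3),
\[
[L]=[M]+\iota(\gamma\mapsto\bar t_\gamma)\qquad\text{in }P(k').
\]
Neither the closed immersion $\iota$ nor translation by a $k$-point changes residue fields. The point $\gamma\mapsto\bar t_\gamma$ of the split torus in (P3) has residue field generated by the $\bar t_\gamma$, so the same is true of $p(V,\Delta)$.
\end{proof}

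\begin{example}
Let $R=\bb C[[a,b]]$, and suppose that $X$ has two components meeting in two nodes, labelled $(a)$ and $(b)$. Let $\nu$ be the order of vanishing at the origin, and let $\Delta$ be one of the components. Then $t_\gamma=(a/b)^{\pm1}$, whose residue is a coordinate on the exceptional line of the blowup of the origin. So $E_k$ contains a curve. If instead both nodes have equation $xy=a$, then $t_\gamma=1$ for all $V$ and $\Delta$, and every point of $E_k$ is rational.
\end{example}

\section{Alignment is equivalent to discreteness of the fibres of the closure}

\begin{theorem}\label{thm:closure}
For a geometric point $s$ of $S$, the following are equivalent:
\begin{enumerate}
\item $C/S$ is aligned at $s$;
\item the fibre of $E\to S$ over $s$ has dimension zero;
\item $E\to S$ is \'etale at every point over $s$;
\item $E\to S$ is flat at every point over $s$.
\end{enumerate}
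\end{theorem}
\begin{proof}
All four conditions may be checked after base change to $R$. They all hold if $R=K$, because $s$ then lies in $U$, so we assume $R\neq K$. As $E_k$ is locally of finite type over $k$, condition (2) says that all its residue fields are algebraic over $k$. By Lemma~\ref{lem:limits} and Proposition~\ref{prop:residue}, this means that $\bar t_\gamma$ is algebraic over $k$ for all $V$, $\Delta$ and $\gamma$.

$(1)\Rightarrow(2)$. Fix $V$, $\Delta$ and $\gamma$, and let $(a)$ be the label of one edge of $\gamma$. By alignment, some positive power of $t_\gamma$ has the form $ua^j$ with $u\in R^\times$ and $j\in\bb Z$. Since $\nu(t_\gamma)=0$ and $\nu(a)>0$, we have $j=0$. Hence a positive power of $\bar t_\gamma$ lies in $k$.

$(2)\Rightarrow(1)$. Suppose that $C/S$ is not aligned at $s$. Commensurability is an equivalence relation, so some circuit $\gamma$ enters a vertex $v$ along an edge $e$ and leaves it along an edge $e'$ such that $a=a_e$ and $b=a_{e'}$ are not commensurable. Lemma~\ref{lem:valuation} below gives integers $i,j>0$ and a test ring $V$ in which $t=a^i/b^j$ is a unit with $\bar t$ transcendental over $k$.

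Let $d>0$ be divisible by the valuations of all the labels. Then $\Delta=dX_v$ is Cartier by Lemma~\ref{lem:cartier}. The only edges of $\gamma$ that meet $v$ are $e$ and $e'$, so
\[
t_\gamma=a^{d/\nu(a)}\,b^{-d/\nu(b)}.
\]
With $c=i\nu(a)=j\nu(b)$, we find $t_\gamma^{\,c}=t^d$. Therefore $\bar t_\gamma$ is transcendental over $k$, and (2) fails.

$(2)\Rightarrow(3)$. Let $p\in E_k$, with neighbourhood $\Spec B$ as in \eqref{eq:birational}, and let $R'$ be the integral closure of $R$ in $B$. By (2), the map $R\to B$ is quasi-finite at $p$. Zariski's main theorem \cite[Tag 00Q9]{Stacks} then gives an $f\in R'$, not vanishing at $p$, with $R'_f=B_f$. But $R'=R$ because $R$ is normal, and $f\in R^\times$ because $p$ lies over $\fr m$. So $B=R$.

$(3)\Rightarrow(4)$ is clear.

$(4)\Rightarrow(2)$. For $p\in E_k$, the local ring $\ca O\subseteq K$ of $E_R$ at $p$ is faithfully flat over $R$. If $f/h\in\ca O$ with $f,h\in R$, then $f\in h\ca O\cap R=hR$. Thus $\ca O=R$, and $p$ has residue field $k$.
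\end{proof}

\begin{lemma}\label{lem:valuation}
Suppose that $a,b\in\fr m\setminus\{0\}$ are not commensurable. Then there are integers $i,j>0$ and a test ring in which $a^i/b^j$ is a unit whose residue is transcendental over $k$.
\end{lemma}
\begin{proof}
Consider the ratio $\on{ord}_{\fr p}(a)/\on{ord}_{\fr p}(b)\in\bb Q_{\ge0}\cup\{\infty\}$, as $\fr p$ runs over the height one primes of $R$ containing $ab$. Suppose it were constant. Since $a$ and $b$ are non-units, its value would be a positive rational number $j/i$, and by normality $a^i/b^j$ would be a unit, contrary to the hypothesis. So we may choose $j/i$ strictly between two of its values. Then $t=a^i/b^j$ has both a zero and a pole on $\Spec R$, and neither $t$ nor $t^{-1}$ lies in $R$.

Let $Y\subseteq\bb P^1_R$ be the schematic closure of the point $t\in\bb P^1(K)$. It is integral, and proper and birational over $\Spec R$. If $Y_k$ were finite, then $Y$ would be finite over the local ring $R$, and hence equal to $\Spec R$ by normality. This would make $t$ an $R$-point of $\bb P^1$, so that $t\in R$ or $t^{-1}\in R$. Therefore $Y$ contains the generic point $\xi$ of $\bb P^1_k$. The function $t$ is the restriction to $Y$ of the coordinate on $\bb P^1$, so it is a unit of $\ca O_{Y,\xi}$ with transcendental residue. Any test ring dominating $\ca O_{Y,\xi}$ will do.
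\end{proof}

\section{From the closure of the unit section to N\'eron models}

Together with Theorem~\ref{thm:closure}, the following result proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:neron}\leavevmode
\begin{enumerate}
\item If $J$ has a N\'eron model over $S$, then every fibre of $E\to S$ has dimension zero.
\item If $E\to S$ is \'etale and $C$ is regular, then $P/E$ is a N\'eron model of $J$ over $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $N$ be a N\'eron model. By the mapping property, the group law of $J$ extends to a commutative group law on $N$, and the identity of $J$ extends to a homomorphism $\varphi\colon P\to N$. Since $N$ is separated, $\ker\varphi$ is closed in $P$, and so contains $E$. Now fix a geometric point $s$. By Lemma~\ref{lem:torsion} below, applied to $P^0_R\to N_R$, the open subgroup $P^0_k\cap\ker\varphi_k$ of $\ker\varphi_k$ is finite. Hence $\ker\varphi_k$ has dimension zero, and so does $E_k$.

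(2) The space $E\times_SE$ is flat over $S$, so its restriction to $U$ is schematically dense in it. Subtraction $E\times_SE\to P$ therefore factors through $E$. So does the unit section $S\to P$, and thus $E$ is a subgroup of $P$. The quotient of an algebraic space by a flat equivalence relation that is locally of finite presentation is an algebraic space \cite[Tag 04S6]{Stacks}. So $N=P/E$ is an algebraic space, with $N_U=J$. It is smooth over $S$ because $P$ is smooth and $P\to N$ is \'etale and surjective. It is separated because its diagonal pulls back to the closed subspace $\{(p,q):p-q\in E\}$ of $P\times_SP$.

Let $T\to S$ be smooth, and let $f\colon T_U\to J$ be a $U$-morphism. There is at most one extension $T\to N$, as $N$ is separated and $T_U$ is schematically dense in $T$. Extensions found \'etale locally on $T$ will therefore glue. The smooth locus of $C$ surjects onto $S$, so we may assume that $T$ is an affine scheme and that $C_T\to T$ has a section. By (P2), $f$ is then given by a line bundle on $C_{T_U}$. The scheme $C_T$ is smooth over $C$, hence regular, so we can extend this bundle to $C_T$ by taking the closure of a divisor. The total degree of the extension is locally constant on $T$ and vanishes on $T_U$, so it is zero. We obtain a morphism $T\to P\to N$ extending $f$.
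\end{proof}

\begin{lemma}\label{lem:torsion}
Let $G$ be a separated semiabelian scheme over $R$, let $H$ be a smooth commutative group algebraic space over $R$, and let $\varphi\colon G\to H$ be a homomorphism that is injective on $K$-points. Then $\ker\varphi_k$ is finite.
\end{lemma}
\begin{proof}
Choose a prime $\ell$ invertible in $R$. Multiplication by $\ell$ is \'etale on $G$ and on $H$, since it acts by $\ell$ on invariant differentials. So $G[\ell]$ and $H[\ell]$ are \'etale over $R$.

Suppose that $\ker\varphi_k$ is not finite. Over an algebraic closure of $k$, its reduced identity component is a non-zero smooth connected subgroup of a semiabelian variety. It is therefore semiabelian, and contains a point $z$ of order $\ell$. As $R$ is strictly henselian, $z$ is $k$-rational and lifts to a section $\tilde z\in G[\ell](R)$. The section $\varphi(\tilde z)$ of $H[\ell]$ vanishes at the closed point. The unit section of $H[\ell]$ is open and $R$ is local, so $\varphi(\tilde z)=0$. Hence $\tilde z_K=0$, and $\tilde z=0$ because $G$ is separated. This contradicts $z\neq0$.
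\end{proof}

\end{document}
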